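\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cl}{cl}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ext}{{}^\frown}
\newcommand{\ulim}[1]{#1\text{-}\lim}

\title[Cascade countable compactness: short proofs]
{Short proofs on cascade countable compactness and powers of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodrigues, Szeptycki and Tomita proved that cascade countable compactness of a
Hausdorff group passes to countable compactness of its powers. They also
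constructed in ZFC two Boolean groups without nontrivial convergent sequences:
one is $\B$-cascade countably compact for every barrier $\B$, and the other is
$\B$-countably compact for every barrier $\B$ but has a square that is not
countably compact. We give short, self-contained proofs of these results. An
auxiliary ultrafilter settles all linear relations in a cascade in one pass
through its tree, and one dimension count yields the topology. We also reprove
their square and hyperspace examples in $\beta\omega$, and extend these from
finite rank to all barriers.
\end{abstract}

\maketitle

\section{Introduction}

Products of pseudocompact topological groups are pseudocompact \cite{CR}.
Countable compactness behaves differently. Van Douwen \cite{vD} showed that an
infinite countably compact Boolean group without nontrivial convergent
sequences has two countably compact subgroups whose product is not countably
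compact, and Tomita \cite{T05} obtained the corresponding result for squares.
The group these arguments start from was constructed in ZFC by Hru\v{s}\'ak,
van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS}.

One can strengthen countable compactness by replacing sequences with maps
defined on a barrier $\B$. Asking for a single limit gives $\B$-countable
compactness \cite{CMS}. Asking also for the intermediate iterated limits gives
$\B$-cascade countable compactness, defined in \cite{BDG} for pairs and by
Rodrigues, Szeptycki and Tomita \cite{RST} in general. The main result of
\cite{RST} describes, in ZFC, how these notions affect powers of groups. It has
three parts.
\begin{enumerate}[label=(\Alph*)]
\item If a Hausdorff group $G$ is $k$-cascade countably compact, then $G^k$ is
countably compact. For the Schreier barrier the conclusion holds for $G^\omega$.
\item Some Hausdorff Boolean group of size $\cc$ without nontrivial convergent
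sequences is $\B$-cascade countably compact for every barrier $\B$.
\item Some Hausdorff Boolean group of size $\cc$ without nontrivial convergent
sequences is $\B$-countably compact for every barrier $\B$, and its square is
not countably compact.
\end{enumerate}
These are Theorems~\ref{thm:product}, \ref{thm:G} and~\ref{thm:H} below. Our
proof of (A) is a condensed form of the original one, with the same test
function. The difficulty lies in (B) and (C), and there the argument changes.

In \cite[Section~6]{RST}, the limits of a map on a barrier are organized into a
\emph{cascade frame}. Frames are built by induction on rank, with a fusion of
infinite sets at each node to preserve linear independence. They are then
combined with a family of ultrafilters that handles all independent systems,
and with a further recursion that produces homomorphisms. We avoid these steps
as follows.

First, we compute linear relations modulo a fixed ultrafilter $u$, although the
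limits will be taken along other ultrafilters. A node of the tree receives a
new basis vector exactly when its sequence of successors is independent of the
earlier ones modulo $u$ and constants. Nothing is thinned out during this
recursion. Second, we choose the final ultrafilters after the sequences are
known. Points are then separated by listing the relations that a homomorphism
should annihilate and discarding the dependent ones. Third, the construction
gives every map either a limit in the span of its range or $\cc$ different
limits. This reduces (C) to a counting argument with no record of forbidden
points.

Several ingredients are borrowed. Independence modulo an ultrafilter, rapidly
growing blocks distributed along an almost disjoint family, and the count of
discarded vectors come from \cite{HMRS}. Working inside a countable closed set
of generators goes back to \cite{KTW}. Tomita \cite{T19} uses an auxiliary
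ultrafilter to reduce finitely many sequences to independent ones. Trianon
Fraga and Rodrigues \cite{TR} use block ultrafilters for torsion-free groups
and, as we do, exclude convergent sequences by means of prescribed limits. The
subgroup in (C) is obtained by the method of \cite{vD,T05}, as it is in
\cite{RST}.

Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:product}
proves (A), and Section~\ref{sec:boolean} proves (B) and (C). The last two
sections are independent of the results on groups. They give short proofs of the square
and hyperspace examples of \cite{RST}, for barriers of every rank.

\section{Preliminaries}\label{sec:prelim}

We write $\omega^*$ for the set of free ultrafilters on $\omega$, and $A^*$ for
the set of those containing $A$. A point $x$ is a \emph{$p$-limit} of $(x_n)$
if $\{n:x_n\in U\}\in p$ for every neighborhood $U$ of $x$. The accumulation
points of a sequence are its $p$-limits for $p\in\omega^*$. Boolean groups are
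vector spaces over the field $2=\{0,1\}$, and $\langle S\rangle$ is the span of
$S$.

\subsection{Fronts}
A \emph{front} on an infinite set $M\subseteq\omega$ is a family
$\B\subseteq[M]^{<\omega}$ that contains exactly one initial segment of each
infinite subset of $M$. A \emph{barrier} is a front in which no member contains
another. Examples are $[\omega]^k$ and the Schreier barrier
$\{s\ne\emptyset:|s|=\min s+1\}$. Our constructions work for all fronts. The
increasing bijection $\omega\to M$ preserves the notions below, so we take
$M=\omega$ unless stated otherwise.

Let $T$ be the tree of initial segments of members of $\B$. Its \emph{leaves}
are the members of $\B$, and its other nodes are \emph{inner}. The successors of
an inner node $t$ are all the sets $t\ext n=t\cup\{n\}$ with $n$ above $t$.
The tree has no infinite branch, so we may argue by induction from the leaves
to the root $\emptyset$.

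\subsection{Topological notions}
The following is the recursive definition of \cite{RST} with all its witnesses
displayed.

\begin{definition}
Let $f:\B\to X$ and $p\in\omega^*$. A \emph{$p$-cascade} for $f$ is a family
$(x_t)_{t\in S}$ in $X$, where $\emptyset\in S\subseteq T$ and $S$ is closed
under initial segments, such that:
\begin{enumerate}[label=(\alph*)]
\item $x_t=f(t)$ for each leaf $t\in S$;
\item for each inner $t\in S$, the set $\{n:t\ext n\in S\}$ is in $p$ and $x_t$
is a $p$-limit of $(x_{t\ext n})_n$.
\end{enumerate}
The cascade is \emph{full} if $S=T$. The space $X$ is \emph{$\B$-cascade
countably compact} if every $f:\B\to X$ has a $p$-cascade for some
$p\in\omega^*$. For $\B=[\omega]^k$ we say \emph{$k$-cascade countably compact}.
\end{definition}

Given $\mathcal A\subseteq\B$, call a leaf \emph{large} if it is in
$\mathcal A$, and call an inner node $t$ large if
$\{n:t\ext n\text{ is large}\}\in p$. The ultrafilter $p^{\B}$ consists of the
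sets $\mathcal A$ for which the root is large. A \emph{$\B$-limit} of $f$ is a
$p^{\B}$-limit of $f$ for some $p\in\omega^*$, and $X$ is \emph{$\B$-countably
compact} if every $f:\B\to X$ has a $\B$-limit. For $\B=[\omega]^1$ this is
countable compactness.

The root of a cascade is a $\B$-limit. Indeed, if $U$ is open, then by
induction each $t\in S$ with $x_t\in U$ is large for $\mathcal A=f^{-1}[U]$.

\section{Cascades and powers of groups}\label{sec:product}

\begin{theorem}\label{thm:product}
Let $G$ be a Hausdorff topological group and let $1\le k<\omega$. If $G$ is
$k$-cascade countably compact, then $G^k$ is countably compact. If $G$ is
cascade countably compact for the Schreier barrier, then $G^\omega$ is
countably compact.
\end{theorem}

\begin{proof}
Let $f_1,f_2,\dots$ be sequences in $G$, and put
$\pi(\{n_1<\dots<n_j\})=f_1(n_1)\cdots f_j(n_j)$, with $\pi(\emptyset)=1$.
Suppose that $(x_t)_{t\in S}$ is a $p$-cascade for $\pi$ on $[M]^k$, where
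$M\in p$. We show that $f_1,\dots,f_k$ have $p$-limits, which proves the first
assertion.

Put $y_t=\pi(t)^{-1}x_t$. Then $y_t=1$ on level $k$ of $S$, and
\[
  y_t=\ulim{p}_n f_j(n)\,y_{t\ext n}\qquad(t\in S,\ |t|=j-1).
\]
If $y$ has a constant value $c$ on level $j$, then $y_tc^{-1}$ is the $p$-limit
of $f_j$ for every $t$ on the nonempty level $j-1$. So $f_j$ has a $p$-limit
and, as limits are unique, $y$ is constant on level $j-1$. Apply this for
$j=k,\dots,1$.

On the Schreier barrier, take a $p$-cascade for
$s\mapsto\pi(s\setminus\{\min s\})$. For infinitely many $m$, its part above
$\{m\}$ is a $p$-cascade for $\pi$ on $[\omega\setminus(m+1)]^m$. Hence every
$f_j$ has a $p$-limit.
\end{proof}

\section{The Boolean groups}\label{sec:boolean}

Fix $u\in\omega^*$. A family of sequences in a Boolean group is
\emph{$u$-independent} if no sum of a nonempty finite subfamily is constant on
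a member of $u$.

\subsection{Prescribing limits}

\begin{proposition}\label{prop:limits}
Let $G$ be a Boolean group with a well-ordered basis $E$. Let $K\subseteq E$ be
the union of pairwise disjoint countable sets $K_\alpha$, $\alpha<\cc$. For
$e\in K$, let $h_e$ be a sequence in the span of the basis vectors preceding
$e$. For each $\alpha$, assume that $(h_e)_{e\in K_\alpha}$ is $u$-independent,
and let $\U_\alpha\subseteq u$ be countable.

Then there are free ultrafilters $p_\alpha\supseteq\U_\alpha$ and a Hausdorff
group topology on $G$ such that
\[
  e=\ulim{p_\alpha}_n h_e(n)\qquad(\alpha<\cc,\ e\in K_\alpha),
\]
and every map $E\setminus K\to2$ extends to a continuous homomorphism $G\to2$.
\end{proposition}

\begin{proof}
Put $r_e(n)=e+h_e(n)$ and $N_k=2^{k^2}$. The families $(r_e)_{e\in K_\alpha}$
are again $u$-independent.

\emph{The ultrafilters.} Write $K_\alpha$ as an increasing union of sets
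$K_{\alpha,k}$ of size at most $k$. Take a decreasing sequence
$(U_{\alpha,k})_k$ in $u$ such that each member of $\U_\alpha$ contains one of
its terms. Choose $I_{\alpha,k}\subseteq U_{\alpha,k}$ of size $N_k$ so that
\[
  R_{\alpha,k}=\bigl(r_e(n):e\in K_{\alpha,k},\ n\in I_{\alpha,k}\bigr)
\]
is linearly independent. This can be done one $n$ at a time: the vectors
obtained so far have a finite span, and each of the finitely many nonempty sums
of the sequences $r_e$, $e\in K_{\alpha,k}$, avoids that span on a member of
$u$.

Fix an almost disjoint family $(A_\alpha)_{\alpha<\cc}$ of infinite subsets of
$\omega$. The sets $Y\subseteq\omega$ with
\[
  |I_{\alpha,k}\setminus Y|/N_k\longrightarrow0\qquad(k\to\infty,\ k\in A_\alpha)
\]
form a proper filter containing $\U_\alpha$ and the cofinite sets. Extend it to
an ultrafilter $p_\alpha$.

\emph{The topology.} Call a homomorphism $\varphi:G\to2$ \emph{admissible} if
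\begin{equation}\label{eq:adm}
  \varphi(e)=\ulim{p_\alpha}_n\varphi(h_e(n))
\end{equation}
whenever $e\in K_\alpha$. By recursion along $E$, every map $E\setminus K\to2$
has a unique admissible extension. Give $G$ the weakest topology that makes all
admissible homomorphisms continuous. This is a group topology with the required
limits. It remains to find, for $x\ne0$, an admissible $\varphi$ with
$\varphi(x)=1$.

\emph{Separation.} Take a countable $C\subseteq E$ whose span contains $x$ and
the range of $h_e$ for each $e\in C\cap K$. The set
$D=\{\alpha:K_\alpha\cap C\neq\emptyset\}$ is countable. Remove finitely many
points from each $A_\alpha$, $\alpha\in D$, to make these sets pairwise
disjoint; the filters above do not change. Let $R_k=R_{\alpha,k}$ if
$k\in A_\alpha$ and $\alpha\in D$, and let $R_k$ be empty if there is no such
$\alpha$.

List $x$, then the terms of $R_0$, then those of $R_1$, and so on. Discard each
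term that lies in the span of its predecessors. At most
\[
  d_k=1+\sum_{j<k}jN_j
\]
terms come before $R_k$. Since $R_k$ is independent, comparing dimensions shows
that at most $d_k$ of its terms are discarded. Note that $d_k/N_k\to0$.

The surviving terms are independent, so some homomorphism $\psi:G\to2$ sends $x$
to $1$ and all the other survivors to $0$. Let $\alpha\in D$ and
$e\in K_\alpha$. For all large $k\in A_\alpha$, we have $\psi(r_e(n))=0$ for all
but at most $d_k$ elements $n$ of $I_{\alpha,k}$. Hence
$\{n:\psi(r_e(n))=0\}\in p_\alpha$. In particular, $\psi$ satisfies
\eqref{eq:adm} for all $e\in C\cap K$.

Let $\varphi$ be the admissible homomorphism that agrees with $\psi$ on
$E\setminus K$. For $e\in C\cap K$, the terms of $h_e$ are sums of elements of
$C$ preceding $e$. Induction along $E$ therefore gives $\varphi=\psi$ on $C$,
and so $\varphi(x)=1$.
\end{proof}

\subsection{A group with cascades for every barrier}

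\begin{theorem}\label{thm:G}
There is a Hausdorff Boolean group $G$ of cardinality $\cc$, without nontrivial
convergent sequences, that is $\B$-cascade countably compact for every front
$\B$. In particular, $G^\omega$ is countably compact.
\end{theorem}

\begin{proof}
Let $G$ have basis $E=\{e_{\alpha,t}:\alpha<\cc,\ t\in[\omega]^{<\omega}\}$, and
let $G_\alpha$ be the span of the $e_{\beta,t}$ with $\beta<\alpha$. There are
$\cc$ pairs $(\B,f)$ with $\B$ a front and $f:\B\to G$. Since $\cc$ has
uncountable cofinality, each such $f$ has range in some $G_\alpha$. So we can
list the pairs as $(\B_\alpha,f_\alpha)_{\alpha<\cc}$, each occurring $\cc$
times, with $\ran f_\alpha\subseteq G_\alpha$ and $\B_0=\{\emptyset\}$.

For each $\alpha$, well-order $[\omega]^{<\omega}$ so that each node of the tree
$T_\alpha$ of $\B_\alpha$ comes after its successors, for instance by ordering
the nodes according to rank. Order $E$ first by $\alpha$ and then by this
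well-ordering.

Fix $\alpha$ and write $e_t$ for $e_{\alpha,t}$. We go through $T_\alpha$ in
order, defining points $x_t$ and collecting the members of $K_\alpha$ and
$\U_\alpha$. At a leaf, put $x_t=f_\alpha(t)$. At an inner node, let
$h_t(n)=x_{t\ext n}$ for $n$ above $t$, and $h_t(n)=0$ otherwise. There are two
cases.
\begin{enumerate}[label=(\roman*)]
\item There are $v\in G$, $U\in u$ and a finite, possibly empty, set $F$ of
earlier nodes $s$ with $e_s\in K_\alpha$, such that
\[
  h_t(n)=v+\sum_{s\in F}h_s(n)\qquad(n\in U).
\]
Choose such $v,U,F$, put $x_t=v+\sum_{s\in F}e_s$, and add $U$ to $\U_\alpha$.
\item Otherwise, put $x_t=e_t$, add $e_t$ to $K_\alpha$, and let $h_{e_t}=h_t$.
\end{enumerate}
In case (i), $v$ is a sum of points defined earlier. So, by induction,
\begin{equation}\label{eq:span}
  x_t\in\langle\ran f_\alpha\rangle+\langle e_s:s\le t\rangle ,
\end{equation}
where $\le$ is the chosen well-ordering. Hence each $h_t$ takes values in the
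span of the basis vectors preceding $e_t$. The family $(h_e)_{e\in K_\alpha}$ is
$u$-independent: if a nonempty finite sum were constant on a member of $u$, the
last node involved would have fallen under case (i).

Give $G$ the topology of Proposition~\ref{prop:limits}. Then
$x_t=\ulim{p_\alpha}_n h_t(n)$ at each inner node. In case (ii) this is the
prescribed limit. In case (i) it holds because $U\in p_\alpha$ and addition is
continuous. Thus $(x_t)_{t\in T_\alpha}$ is a full $p_\alpha$-cascade for
$f_\alpha$, and $G$ is $\B$-cascade countably compact for every front $\B$.
Theorem~\ref{thm:product} shows that $G^\omega$ is countably compact.

Finally, suppose that $f:[\omega]^1\to G$ is injective. At every stage $\alpha$
that lists $f$, the root is the only inner node and it falls under case (ii).
So $e_{\alpha,\emptyset}$ is an accumulation point of $f$ for $\cc$ values of
$\alpha$. As $G$ is Hausdorff, no injective sequence converges, and so every
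convergent sequence is eventually constant.
\end{proof}

\subsection{A subgroup whose square is not countably compact}

We keep the notation of the last proof. By \eqref{eq:span}, the root of the
cascade built at stage $\alpha$ lies in $\langle\ran f_\alpha\rangle$ or in
$G_{\alpha+1}\setminus G_\alpha$. Since each pair is listed $\cc$ times,
\begin{equation}\label{eq:many}
  \text{each $f:\B\to G$ has a $\B$-limit in $\langle\ran f\rangle$ or has
  $\cc$ distinct $\B$-limits.}
\end{equation}

\begin{theorem}\label{thm:H}
There is a Hausdorff Boolean group $H$ of cardinality $\cc$, without nontrivial
convergent sequences, that is $\B$-countably compact for every front $\B$ and
such that $H^2$ is not countably compact. In particular, $H$ is not $2$-cascade
countably compact.
\end{theorem}

\begin{proof}
As $K_0=\emptyset$, we can pick distinct vectors $a_n,b_n$ $(n\in\omega)$ in
$E\setminus K$. For $A\subseteq\omega$, take continuous homomorphisms
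$\varphi_A,\psi_A:G\to2$ whose restrictions to $E\setminus K$ are the
characteristic functions of $\{a_n:n\in A\}$ and $\{b_n:n\in A\}$, respectively.

Call $\{a,b,a+b\}$ a \emph{triple} if $(a,b)$ is the $q$-limit of
$((a_n,b_n))_n$ in $G^2$ for some $q\in\omega^*$. In that case the map
\[
  z\longmapsto\bigl(\{A:\varphi_A(z)=1\},\ \{A:\psi_A(z)=1\}\bigr)
\]
sends $a$, $b$ and $a+b$ to $(q,\emptyset)$, $(\emptyset,q)$ and $(q,q)$. Thus
any point of a triple determines $q$, and distinct triples are disjoint. No
triple meets $H_0=\langle a_n,b_n:n\in\omega\rangle$, because each point of
$H_0$ is annihilated by both $\varphi_A$ and $\psi_A$ for some cofinite $A$.

We build an increasing chain $(H_\alpha)_{\alpha<\cc}$ of subgroups of $G$, with
$|H_\alpha|\le|\alpha|+\omega$, none of which contains a triple. Take unions at
limit stages. Put $H_{\alpha+1}=H_\alpha$ unless
$\ran f_\alpha\subseteq H_\alpha$ and $f_\alpha$ has no $\B_\alpha$-limit in
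$H_\alpha$. In that case, let $W$ be the union of the triples that meet
$H_\alpha$. By disjointness, $|H_\alpha+W|<\cc$. So \eqref{eq:many} gives a
$\B_\alpha$-limit $z\notin H_\alpha+W$ of $f_\alpha$, and we put
$H_{\alpha+1}=H_\alpha+\langle z\rangle$.

Suppose that $H_{\alpha+1}$ contains a triple. Its three points sum to $0$ and
$H_\alpha$ has index $2$, so one of them is in $H_\alpha$. The triple is
therefore contained in $W$. It is not contained in $H_\alpha$, so it meets
$H_\alpha+z$. This gives $z\in H_\alpha+W$, a contradiction.

Let $H=\bigcup_\alpha H_\alpha$. As a subgroup of $G$, it is Hausdorff and has
no nontrivial convergent sequences. Each $f:\B\to H$ has range in some
$H_\alpha$ and is listed at a later stage, so it has a $\B$-limit in $H$. Since
$H$ contains no triple, $((a_n,b_n))_n$ has no accumulation point in $H^2$.
Finally, for each $A$ in an almost disjoint family of size $\cc$, choose an
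accumulation point of $(a_n)_{n\in A}$ in $H$. The homomorphisms $\varphi_A$
distinguish these points, so $|H|=\cc$. The last assertion follows from
Theorem~\ref{thm:product}.
\end{proof}

\section{Cascades in subspaces of \texorpdfstring{$\beta\omega$}{beta omega}}

The arguments of \cite{RST} for $\beta\omega$ thin a map until its image is
discrete, and it is shown there that this cannot be done in infinite rank. We
separate the intermediate limits instead, which works for every front.

For $f:\B\to\beta\omega$ and $p\in\omega^*$, compactness gives a unique full
$p$-cascade $(x_t(p))_{t\in T}$.

\begin{lemma}\label{lem:clopen}
Let $C\subseteq\beta\omega$ be clopen and let $A\in p\in\omega^*$. There is an
infinite $A'\subseteq A$ such that, for all $q\in(A')^*$ and $t\in T$, we have
$x_t(q)\in C$ if and only if $x_t(p)\in C$.
\end{lemma}

\begin{proof}
For each inner $t$, the set of $n$ such that $x_{t\ext n}(p)$ and $x_t(p)$ lie
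on the same side of $C$ belongs to $p$. Take an infinite $A'\subseteq A$ almost
contained in each of these countably many sets, and use induction on $t$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $Y\subseteq\beta\omega$ and $f:\B\to\beta\omega\setminus Y$, and put
$D_t=\{p\in\omega^*:x_t(p)\in Y\}$. For each $t\in T$, every infinite
$A\subseteq\omega$ has an infinite subset $A'$ with
$|(A')^*\cap D_t|\le|Y|+\omega$.
\end{lemma}

\begin{proof}
For a leaf, $D_t=\emptyset$. Let $t$ be inner. Apply the inductive hypothesis to
its successors one after another and take a pseudointersection. This gives an
infinite $A_0\subseteq A$ above $t$ such that
$N=A_0^*\cap\bigcup_nD_{t\ext n}$ has size at most $|Y|+\omega$.

Suppose that an infinite $A_k\subseteq A_0$ is given, and let $n_k=\min A_k$. If
$A_k^*\cap D_t\subseteq N$, we are done. Otherwise, pick
$p\in(A_k^*\cap D_t)\setminus N$. Then $x_t(p)\in Y$ and
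$x_{t\ext n_k}(p)\notin Y$, so some clopen set $C_k$ contains the second point
and not the first. Apply Lemma~\ref{lem:clopen} to $C_k$ and
$\{n\in A_k:x_{t\ext n}(p)\notin C_k\}\in p$. We obtain an infinite
$A_{k+1}\subseteq A_k\setminus\{n_k\}$ such that
\[
  x_{t\ext n_k}(q)\in C_k\quad\text{and}\quad x_{t\ext n}(q)\notin C_k
  \qquad(q\in A_{k+1}^*,\ n\in A_{k+1}).
\]

If this never stops, let $A'=\{n_k:k\in\omega\}$. For all $q\in(A')^*$, the
point $x_{t\ext n_k}(q)$ lies in $C_k'=C_k\setminus\bigcup_{j<k}C_j$. These
clopen sets are disjoint, so there is a continuous
$g:\beta\omega\to\beta\omega$ with value $n_k$ on $C_k'$ for each $k$. Then
$g(x_t(q))=q$. Hence $q\mapsto x_t(q)$ is injective on $(A')^*$, and
$|(A')^*\cap D_t|\le|Y|$.
\end{proof}

Recall that $\omega<\mathfrak h\le\cc$, where $\mathfrak h$ is the least number
of dense, downward closed subsets of $([\omega]^\omega,\subseteq^*)$ with empty
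intersection.

\begin{proposition}\label{prop:complement}
If $Y\subseteq\beta\omega$, $|Y|<2^\cc$ and $\kappa<\mathfrak h$, then
$(\beta\omega\setminus Y)^\kappa$ is $\B$-cascade countably compact for every
front $\B$.
\end{proposition}

\begin{proof}
Let $f:\B\to(\beta\omega\setminus Y)^\kappa$. For each coordinate of $f$ and
each $t\in T$, the sets $A$ with $|A^*\cap D_t|\le|Y|+\omega$ form a downward
closed family, which is dense by Lemma~\ref{lem:small}. These fewer than
$\mathfrak h$ families have a common member $A$. As $|A^*|=2^\cc$, some
$p\in A^*$ avoids all the sets $D_t$ of all the coordinates. The full
$p$-cascade for $f$ then lies in $(\beta\omega\setminus Y)^\kappa$.
\end{proof}

The next proof follows the classical scheme of Nov\'ak \cite{No}, as in
\cite{CMS,RST}. It uses the theorem of Nash-Williams \cite{NW}: if a front $\B$
is split into two pieces, then for some infinite $M$ the front
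$\B\cap[M]^{<\omega}$ on $M$ lies in one piece.

\begin{theorem}
Some subspace of $\beta\omega$ is $\B$-cascade countably compact for every front
$\B$ and has a square that is not countably compact.
\end{theorem}

\begin{proof}
Fix $p\in\omega^*$, and let $X$ be the closure of $\omega$ under $p$-limits in
$\beta\omega$. Then $|X|\le\cc$, and each $f:\B\to X$ has a full $p$-cascade in
$X$. By Proposition~\ref{prop:complement},
$X'=\beta\omega\setminus(X\setminus\omega)$ is also cascade countably compact
for all fronts. The sum $Z=X\oplus X'$ embeds in $\beta\omega$. Any $f:\B\to Z$
maps some $\B\cap[M]^{<\omega}$ into one summand, and a cascade for this
restriction is a cascade for $f$. The sequence $((n,n))_n$ has no accumulation
point in the closed subset $X\times X'$ of $Z^2$, because $X\cap X'=\omega$.
\end{proof}

\section{Vietoris hyperspaces}

The hyperspace $\exp X$ consists of the nonempty closed subsets of $X$. Its
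topology is generated by the sets $\{F:F\subseteq U\}$ and
$\{F:F\cap U\ne\emptyset\}$ with $U$ open. Given
Proposition~\ref{prop:complement}, the recursion used in \cite{ORT,RST} applies
to all fronts. We include it for completeness.

\begin{theorem}
There is $X$ with $\omega\subseteq X\subseteq\beta\omega$ and $|X|=2^\cc$ such
that $X^\kappa$ is $\B$-cascade countably compact for every $\kappa<\mathfrak h$
and every front $\B$, and $\exp X$ is not pseudocompact.
\end{theorem}

\begin{proof}
Take disjoint sets $F_n\subseteq\omega$ with $|F_n|=2^n$. The branches of the
binary tree give a family $\mathcal A\subseteq\prod_nF_n$ of size $\cc$ whose
members have almost disjoint ranges. Write $g(p)$ for the $p$-limit of $g$. The
sets $Z_p=\{g(p):g\in\mathcal A\}$, for $p\in\omega^*$, are pairwise disjoint
subsets of $\omega^*$ of size $\cc$.

List all maps $\B\to(\beta\omega)^\kappa$, for all fronts $\B$ and all
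$\kappa<\mathfrak h$, in type $2^\cc$ and each cofinally often. Starting from
$X_0=\omega$ and $Y_0=\emptyset$, and taking unions at limits, we build
increasing chains of disjoint sets $X_\alpha,Y_\alpha$ of size at most
$|\alpha|+\cc$. Each $Z_p$ that meets $X_\alpha$ will meet $Y_\alpha$.

At stage $\alpha$, let $S$ consist of one point outside $X_\alpha\cup Y_\alpha$.
If the $\alpha$-th map has range in $X_\alpha^\kappa$, choose a cascade for it
in $(\beta\omega\setminus Y_\alpha)^\kappa$ and add all coordinates of all its
points to $S$. Then $|S|<\cc$. Put $X_{\alpha+1}=X_\alpha\cup S$. To form
$Y_{\alpha+1}$, add to $Y_\alpha$ one point of $Z_p\setminus S$ for each $Z_p$
that meets $S$ but not $X_\alpha$.

The union $X$ of the $X_\alpha$ has size $2^\cc$ and contains no $Z_p$. Since
the cofinality of $2^\cc$ exceeds $\cc$, each map $\B\to X^\kappa$ is treated
at some stage, and so has a cascade in $X^\kappa$.

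Suppose that $F\in\exp X$ is a $p$-limit of $(F_n)$ with $p\in\omega^*$, and let
$g\in\mathcal A$. Every $F_n$ meets the clopen set $\cl_X(\ran g)$, so $F$ meets
it at some point $y$. For $P\in p$, we similarly have
$F\subseteq\cl_X\bigcup_{n\in P}F_n$. Hence the ultrafilter $y$ contains $g[P]$
for all $P\in p$, that is, $y=g(p)$. This gives $Z_p\subseteq X$, a
contradiction. So the isolated points $F_n$ of $\exp X$ have no accumulation
point. The function equal to $n$ at $F_n$ and to $0$ elsewhere is therefore
continuous and unbounded.
\end{proof}

\end{document}
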